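\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Note on a Test of Factorization\\
without Linear Soft-Gluon Corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We examine the relation between nonleptonic and semi-leptonic
$B$-decay rates beyond leading power. The amplitude for the emission
of a light meson of energy $E$ is derived through order $\Lambda/E$,
at tree level in the short-distance coupling and to all orders in the
soft gluon field. Besides the known one-gluon term it contains a
two-gluon term, which carries the large Wilson coefficient and is
common to $D$ and $D^*$ final states. We show that for $\pi$, $\rho$
and $a_1(1260)$ all these terms cancel in the rate summed over the
charmed recoil states. The factorization relation then holds up to
corrections of order $\alpha_s\Lambda/E$ and $\Lambda^2/E^2$, instead
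of $\Lambda/E$. For strange mesons a single $SU(3)$-breaking term
with a small coefficient survives. We also obtain a sum rule for the
QCD coefficient $a_1$ that needs neither form factors nor
semi-leptonic spectra. These results can be used to decide whether
linear soft-gluon effects cause the observed deficit in
$\bar B^0\to D^{(*)+}K^-$ and $\bar B_s\to D_s^{(*)+}\pi^-$.
\end{abstract}

\maketitle

A fast quark pair created in a $B$-decay leaves the hadronic cloud
while it is still small. To the extent that it escapes without
interacting, it acts on the $b\to c$ transition just as a lepton pair
does. This led Bjorken to compare nonleptonic with semi-leptonic
rates~\cite{Bj}. Rieckert showed that, given factorization, all form
factors cancel in this comparison for a spin-one meson of any
mass~\cite{Rie}. Factorization has since been established for light
mesons in the heavy-quark limit~\cite{BBNS,BPS}, and the
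short-distance coefficient is known to two loops,
$|a_1|=1.07\pm0.01$~\cite{HKL}.

The measured amplitudes for $\bar B^0\to D^{(*)+}K^-$ and
$\bar B_s\to D_s^{(*)+}\pi^-$, however, fall 15--20\% short of this
prediction~\cite{Bor}. It is still debated whether power corrections
or new interactions are responsible~\cite{recent}. The difficulty is
that the prediction has nonperturbative corrections of first order in
$\Lambda/E$ that carry no factor of $\alpha_s$. The term due to one
soft gluon was identified in Ref.~\cite{BBNS}, and sum-rule estimates
of this effect range from negligible~\cite{Bor} to
sizable~\cite{BS,PR}. Semi-inclusive decays $\bar B\to X_c\pi$ have
also been considered, but again up to unknown terms of order
$\Lambda/m_b$~\cite{CS}. The general absence of $1/m_b$-corrections
to inclusive widths~\cite{OPE} does not cover them, because an
identified hadron precludes a local operator product expansion. Our
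purpose in this note is to find all terms of order
$\alpha_s^0\Lambda/E$ and to construct a test from which they drop
out.

Let us first fix the framework. The decays are governed by
\begin{gather}
H_{\rm eff}=\frac{G_F}{\sqrt2}V_{cb}V_{ij}^*\,(c_1Q_1+c_2Q_2),
\nonumber\\
Q_1=(\bar c_\alpha b_\alpha)_{V-A}(\bar d_\beta u_\beta)_{V-A},\qquad
Q_2=(\bar c_\alpha b_\beta)_{V-A}(\bar d_\beta u_\alpha)_{V-A},
\label{H}
\end{gather}
where $d$ may be replaced by $s$, and $V_{ij}$ is $V_{ud}$ or
$V_{us}$. We neglect QED effects and, at short distances, the light
quark masses. The light pseudoscalar or spin-one meson $L$ is treated
as narrow. It has decay constant $f_L$ and a real leading-twist
distribution amplitude $\Phi_L(x)$, where $x=1-\bar x$ is the
momentum fraction of the quark. We shall need the moments
\begin{equation}
I_\pm=\int_0^1dx\,\Phi_L(x)\Bigl(\frac1{\bar x}\pm\frac1x\Bigr).
\label{I}
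\end{equation}
For the asymptotic shape $I_+=6$. By $G$-parity, $I_-=0$ for $\pi$,
$\rho$ and $a_1(1260)$.

A charmed recoil state $X$ is labeled by $E=(m_B^2-M_X^2)/2m_B$. We
take $m_b\to\infty$ at fixed $z=m_c/m_b$ and keep the states in the
window $E>E_{\min}=E_0-\Delta$, where $E_0=m_b(1-z^2)/2$. Both
$\Delta$ and $m_L$ count as soft scales, and $\epsilon$ denotes a
soft scale divided by $E_0$. Our derivation rests on three
assumptions. The first is the separation of momentum regions that
underlies QCD factorization~\cite{BBNS,BPS}, with perturbation theory
valid at virtualities of order $E\Lambda$ and above. The second is
that the integrals of soft fields along the path of $L$ converge, as
is also assumed for the one-gluon term in Refs.~\cite{BBNS,Bor}. The
third is global duality as used in the Bjorken sum rule~\cite{BjSR}:
$\Delta$ must be large enough for the states outside the window to be
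described perturbatively.

Let $X_c$ stand for the sum over all states in the window. We are
going to show that
\begin{align}
R_L&\equiv\frac{\Gamma(\bar B\to X_cL^-)}
{d\Gamma(\bar B\to X_c\ell^-\bar\nu)/dq^2\big|_{q^2=m_L^2}}
\nonumber\\
&=6\pi^2f_L^2|V_{ij}|^2|a_1|^2
\left[1+\frac{c_2}{N_ca_1}\,\frac{I_-\,\kappa}{E_0}
+O(\alpha_s\epsilon,\epsilon^2)\right],
\label{main}
\end{align}
where the remainders may contain logarithms. Here $\kappa$ is one
real parameter of the $B$-meson, of the order of a soft scale, which
is defined in Eq.~(\ref{zero}). For $\pi$, $\rho$ and $a_1(1260)$
there is thus no linear correction at order $\alpha_s^0$. For the
kaon $|I_-|\simeq0.3$~\cite{RQCD}. With $c_2=-0.26$ and
$E_0=2.2$~GeV the surviving term has a magnitude of about
$1\%\times|\kappa|/{\rm GeV}$.

The leading term of Eq.~(\ref{main}) follows from known results. At
leading power $H_{\rm eff}$ reduces to the vector and axial $b\to c$
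currents, each with a coefficient that does not depend on the soft
state $X$~\cite{BBNS,BPS}. These two coefficients are the values of
$a_1$ for $D$ and for $D^*$, whose moduli agree to
$0.2\%$~\cite{HKL,Bor}. By parity the two currents do not interfere
in the sum over $X$, so we use a common $|a_1|$. The currents are
those of full QCD. All $1/m_Q$-corrections to their matrix elements
are therefore shared by the numerator and the denominator of $R_L$.

Power corrections to $R_L$ have four sources.
(i)~The pair may have transverse momentum, or be accompanied by a
collinear gluon, radiated for instance by a heavy quark. Each such
transverse vector costs a factor $\epsilon$, whether or not soft
fields take part. Since both light fields in Eq.~(\ref{H}) are
left-handed, the leading pair has helicity zero, and one transverse
vector turns this into $\pm1$. At first order only transversely
polarized mesons are affected. Their amplitudes start at order
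$\epsilon$ and contribute $O(\epsilon^2)$ to the rate.
(ii)~One constituent may be slow, $x$ or $\bar x\sim\epsilon$. As
$\Phi_L$ vanishes linearly at the endpoints, this region has weight
$\epsilon^2$~\cite{BBNS}.
(iii)~A fast quark may be exchanged for a soft one, as in the
$W$-exchange and color-suppressed topologies. This requires a gluon
of virtuality $E\Lambda$ and is of order
$\alpha_s\epsilon$~\cite{MPS}.
(iv)~The fast pair may scatter off the soft gluon field. Only this
last effect is of order $\alpha_s^0\epsilon$, and we now calculate it.

The pair crosses the soft field in a time $1/\Lambda$, long before
the meson is formed at a time $E/\Lambda^2$. We therefore need the
wave functions of an outgoing quark and antiquark with momenta $xEn$
and $\bar xEn$ in an arbitrary soft field. In the $B$ rest frame let
$n=(1,0,0,1)$ and $\bar n=(1,0,0,-1)$. The indices $k,l,m$ run over
$1,2$, and $e_{kl}$ is antisymmetric with $e_{12}=1$. For any vector
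we write $A_\pm=A_1\pm iA_2$. The coupling is absorbed into the
Hermitian color matrix $A_\mu$, so that $\pi_\mu=i\partial_\mu+A_\mu$
and $[\pi_\mu,\pi_\nu]=iG_{\mu\nu}$. As in Ref.~\cite{DG} we choose
the gauge $n\cdot A=0$, which we fix completely by
\begin{equation}
A_\mu(y)=-\int_0^\infty ds\,n^\nu G_{\nu\mu}(y+sn).
\label{gauge}
\end{equation}
All operators below can be made manifestly gauge invariant by
inserting Eq.~(\ref{gauge}) and joining the fields by Wilson lines
along $n$.

A left-handed field obeys $\bar\sigma^\mu\pi_\mu\psi=0$ with
$\bar\sigma^\mu=(1,-\vec\sigma)$. Setting
$\psi=e^{-i\omega n\cdot y}(\chi,\xi)^T$ gives
\begin{equation}
(2\omega+\bar n\cdot\pi)\,\chi=\pi_-\xi,\qquad
i\,n\cdot\partial\,\xi=\pi_+\chi ,
\end{equation}
the usual starting point of large-energy expansions~\cite{AC,BPS}.
For an outgoing particle the color matrix $\xi$ tends to $1$ at late
times. Using $\pi_+A_-=i\partial_kA_k+A_kA_k+G_{12}$, we find at the
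weak vertex $y=0$, through order $1/\omega$,
\begin{gather}
\chi=\frac{A_-}{2\omega},\qquad \xi=1+\frac{iU-W}{2\omega},
\nonumber\\
U=\int_0^\infty ds\,(A_kA_k+G_{12})(sn),\qquad
W=\int_0^\infty ds\,(\partial_kA_k)(sn).
\label{sol}
\end{gather}
No expansion in the field has been made. The vacuum expectation value
of $A_kA_k$ is a real constant that belongs to the propagation of the
free meson, and is understood to be subtracted.

The quark is described by the solution $\psi_1$ with $\omega=xE$, and
the antiquark by $\psi_2$ with $\omega=-\bar xE$. Contracted with an
arbitrary vector $j_\mu$, their current is
$\xi_2\xi_1^\dagger\,n\cdot j-\chi_1^\dagger j_--\chi_2\,j_+$ to this
order. With $A_\pm j_\mp=A_kj_k\mp ie_{kl}A_kj_l$ this becomes the
color matrix
\begin{equation}
n\cdot j
+\frac{i}{2E}\Bigl(\frac1{\bar x}+\frac1x\Bigr)
 \bigl(e_{kl}A_kj_l-U\,n\cdot j\bigr)
+\frac{1}{2E}\Bigl(\frac1{\bar x}-\frac1x\Bigr)
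 \bigl(A_kj_k+W\,n\cdot j\bigr).
\label{pair}
\end{equation}
When the pair is projected onto a color singlet, Eq.~(\ref{H}) turns
any such matrix $M$ into
\begin{equation}
\hat M=\frac1{N_c}\,(c_1\,{\rm tr}M+c_2\,M),
\end{equation}
which stands between the heavy quark fields. In terms of their
left-handed Weyl components, the heavy current has
$n\cdot j=2c_L^\dagger(1+\sigma^3)b_L$ and
$j_k=2c_L^\dagger\sigma^kb_L$. Folding Eq.~(\ref{pair}) with $\Phi_L$
we obtain, for helicity zero and up to an overall phase,
\begin{equation}
{\cal A}(\bar B\to XL^-)=\frac{G_F}{\sqrt2}V_{cb}V_{ij}^*f_LE\,
\langle X|\,a_1J_0+\frac{iI_+J_++I_-J_-}{2E}\,|\bar B\rangle ,
\label{amp}
\end{equation}
with relative corrections $O(\alpha_s\epsilon,\epsilon^2)$. Here
$J_a=2c_L^\dagger K_ab_L$ and
\begin{equation}
K_0=1+\sigma^3,\qquad
K_+=e_{kl}\hat A_k\sigma^l-K_0\hat U,\qquad
K_-=\hat A_k\sigma^k+K_0\hat W .
\label{K}
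\end{equation}

The part of $J_+$ linear in the field strength has the form
$\int ds\,\bar c\gamma^\mu(1-\gamma_5)\tilde G_{\mu\nu}(sn)n^\nu b$.
This is the operator of Ref.~\cite{BBNS}, and it is proportional to
the small coefficient $c_2$. The term $A_kA_k$ is the square of the
transverse momentum that the field transfers to a quark, a quantity
familiar from parton propagation in nuclei~\cite{LQS}. To our
knowledge it has not been included in these decays before. It is of
the same order in $\epsilon$, and its trace is multiplied by $c_1$.
The linear corrections as a whole are therefore not suppressed by the
small Wilson coefficient, in contrast to the one-gluon estimate of
Ref.~\cite{Bor}.

This term would also be hard to detect in exclusive decays. It comes
with the same matrix $K_0$ as the leading term, which selects one
spin state of each heavy quark. By heavy-quark spin symmetry it then
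changes the $D$ and $D^*$ amplitudes by the same factor. Since $I_+$
is similar for all light mesons, agreement between the values of
$a_1$ from different channels says little about its size. A matrix
element of $i\,{\rm tr}\,U/N_c$ equal to $150$~MeV, normalized to
that of $J_0$, would be enough to produce the observed deficit. We do
not know its actual value.

The operator $J_-$ allows a check of the sign and normalization of
Eq.~(\ref{amp}). Consider free heavy quarks, give the gluon a mass
$\lambda$, and extract the term linear in $\lambda$ at one loop. A
static quark produces $A_0=\phi(r)=-\alpha_sC_Fe^{-\lambda r}/r$,
color factor included. On the 3-axis $\nabla_\perp^2\phi=2\phi'/r$,
so that Eqs.~(\ref{gauge}) and (\ref{sol}) give
$W=\int_0^\infty ds\,s\,\nabla_\perp^2\phi=-2\phi(0)$. Its linear
term is $-2\alpha_sC_F\lambda$. Only the $\delta$-function parts of
the eikonal propagators yield odd powers of $\lambda$. The $b$ and
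$c$ lines hence each contribute half of the static value, divided by
$n\cdot v_b=1$ and $n\cdot v_c=1/z$, respectively. The result is
\begin{equation}
\delta a_1=-\frac{c_2}{N_c}\,I_-\,\alpha_sC_F\lambda\,\frac{1+z}{2E_0}
=-\frac{c_2}{N_c}\,I_-\,\frac{\alpha_sC_F\lambda}{m_b-m_c}.
\label{check}
\end{equation}
In the full-QCD calculation of Ref.~\cite{BNP}, Eqs.~(25)--(28), the
one-loop kernel multiplying $c_2/N_c$ is
$(\alpha_sC_F/2\pi)\int d\tau\,w(\tau)/\tau$. Here $\tau m_b^2$ is
the gluon virtuality, and $w\to2\sqrt\tau\,(1/\bar x-1/x)/(1-z)$ for
$\tau\to0$. A gluon mass multiplies the integrand by
$\tau/(\tau+\lambda^2/m_b^2)$, and the term linear in $\lambda$ is
exactly Eq.~(\ref{check}).

Let us now sum over the recoil states. We introduce the spectral
functions
\begin{equation}
\rho_a(E)=\frac1{4m_B}\sum_X(2\pi)^3\delta^4(p_B-En-p_X)\,
\langle\bar B|J_0^\dagger|X\rangle\langle X|J_a|\bar B\rangle
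\end{equation}
and the constant $N_L=G_F^2|V_{cb}V_{ij}|^2f_L^2/2\pi$. To the stated
accuracy,
\begin{align}
\frac{d\Gamma(\bar B\to XL^-)}{dE}&=N_LE^3\Bigl[\,|a_1|^2\rho_0
+\frac{a_1}{E}\,{\rm Re}\,(iI_+\rho_++I_-\rho_-)\Bigr],
\label{nl}\\
\frac{d^2\Gamma(\bar B\to X\ell^-\bar\nu)}{dq^2\,dE}
\bigg|_{q^2=m_L^2}&=\frac{N_LE^3\rho_0}{6\pi^2f_L^2|V_{ij}|^2}.
\label{sl}
\end{align}
In the interference term $a_1$ has its real tree-level value.
Equation~(\ref{sl}) holds because the lepton tensor, integrated over
angles, is proportional to $q_\mu q_\nu-q^2g_{\mu\nu}$. This equals
$E^2n_\mu n_\nu$ up to relative order $\epsilon^2$.

Integrating over all real $E$ and using completeness, we find
\begin{equation}
\int dE\,\rho_a=\frac{\langle\bar B|{\cal Q}\,J_a(0)|\bar B\rangle}{4m_B},
\qquad
{\cal Q}=\int d^4y\,\delta(n\cdot y)\,J_0^\dagger(y).
\label{charge}
\end{equation}
The null plane $n\cdot y=0$ contains the path $y=sn$ of the light
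meson. Moreover, $K_\pm$ depend on the gluon field only through $A_k$
on this plane. The product in Eq.~(\ref{charge}) can therefore be
evaluated with the canonical null-plane algebra~\cite{KS}.

Denote the two components of $c_L$ by $c_\uparrow$ and
$c_\downarrow$, and likewise for $b_L$. Then
$J_0^\dagger=4b_\uparrow^\dagger c_\uparrow$ contains only
independent fields, for which
$\delta(n\cdot y)\{c_\uparrow(y),c_\uparrow^\dagger(0)\}
=\frac12\delta^4(y)$. The lower component is constrained by
$n\cdot\pi\,c_\downarrow=\pi_+c_\uparrow+m_cc_R$, where $c_R$ is the
independent component of the right-handed field. It follows that
\begin{equation}
[{\cal Q},A_k]=0,\qquad
[{\cal Q},c_\uparrow^\dagger]=2b_\uparrow^\dagger,\qquad
[{\cal Q},c_\downarrow^\dagger]
=2\Bigl(\frac{1}{n\cdot\pi}\,\pi_+b_\uparrow\Bigr)^{\!\dagger}.
\end{equation}
The last commutator is $O(\epsilon)$, because $n\cdot\pi\simeq m_b$
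on the $b$ field. Terms in which a charm field acts on
$|\bar B\rangle$ require a heavy sea quark, an effect of order
$\alpha_s^2$ or $\epsilon^2$, and are dropped. Finally
$b_L=h/\sqrt2+O(\epsilon)$, with $h$ the two-component static field.
Writing
$\langle O\rangle=\langle\bar B|h^\dagger Oh|\bar B\rangle/2m_B$, we
arrive at
\begin{equation}
\int dE\,\rho_a=\tfrac12\,\langle K_0K_a\rangle .
\label{closure}
\end{equation}
For $a=0$ no expansion in $\epsilon$ is needed. The commutator in
Eq.~(\ref{charge}) gives $2\,\bar b\,n_\mu\gamma^\mu(1-\gamma_5)b$,
whose expectation value is $4m_B$. Thus
\begin{equation}
\int dE\,\rho_0=1,
\label{adler}
\end{equation}
which is Adler's sum rule~\cite{Adler} for the $b\to c$ current at
$q^2=0$.

For the other two cases we use $K_0^2=2K_0$,
$K_0\sigma^l=\sigma^l+ie_{lm}\sigma^m$ and
$e_{kl}e_{lm}=-\delta_{km}$ to obtain
\begin{align}
iK_0K_+&=\hat A_k\sigma^k
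 +i\,\bigl(e_{kl}\hat A_k\sigma^l-2K_0\hat U\bigr),\nonumber\\
K_0K_-&=\hat A_k\sigma^k+2K_0\hat W+i\,e_{kl}\hat A_k\sigma^l .
\label{alg}
\end{align}
All fields in these expressions lie on one light ray, where time
ordering is immaterial, as it is in the definition of parton
distributions~\cite{Jaffe}. The matrices $\hat A_k$, $\hat U$ and
$\hat W$ are Hermitian. Hence the terms with an explicit factor $i$
have purely imaginary expectation values and do not contribute to the
rate.\footnote{That such a soft-gluon matrix element becomes visible
only together with another phase is well known from single-spin
asymmetries~\cite{QS}.} Next consider the reflection $y^2\to-y^2$,
which preserves $n$, the gauge condition and the $B$-meson state. It
reverses $A_2$, $\sigma^1$ and $\sigma^3$, and leaves $A_1$,
$\sigma^2$ and $W$ unchanged. Consequently
$\langle\hat A_k\sigma^k\rangle=\langle\sigma^3\hat W\rangle=0$. Since
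$W$ is traceless, we are left with
\begin{equation}
{\rm Re}\int dE\,i\rho_+=0,\qquad
{\rm Re}\int dE\,\rho_-=\frac{c_2}{N_c}\,\kappa,\qquad
\kappa\equiv\langle W\rangle .
\label{zero}
\end{equation}
The sum over states is essential here. In an exclusive amplitude the
same operators stand between different states, and nothing forces
their matrix elements to be real.

It remains to pass from these integrals to the rates in the window.
There $E=E_0[1+O(\epsilon)]$, so replacing $E$ by $E_0$ in the
interference term of Eq.~(\ref{nl}) makes an error $O(\epsilon^2)$.
By the duality assumption, a state outside the window is reached only
by radiating a perturbative gluon. With the soft operators
renormalized at the scale $\Delta$, omitting these states changes
Eq.~(\ref{zero}) by $\alpha_s(\Delta)$ times a soft scale, and
Eq.~(\ref{adler}) by $O(\alpha_s)$. Both changes affect $R_L$ only at
order $\alpha_s\epsilon$, since the leading terms of Eqs.~(\ref{nl})
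and (\ref{sl}) are proportional to each other at every $E$. Dividing
the integral of Eq.~(\ref{nl}) by that of Eq.~(\ref{sl}) now yields
Eq.~(\ref{main}).

For $I_-=0$ the cut does not even generate a term of order
$\alpha_s\Delta/E_0$. Such a term would come from $\rho_+$ of a free
$b$ quark at one loop. This vanishes, because $A_k$ averages to zero
over the azimuth, $G_{12}$ is odd under the reflection, and $A_kA_k$
requires two gluons.

The same equations determine $|a_1|$ without any semi-leptonic
spectrum. Dividing each rate by $E^3$ and using Eq.~(\ref{adler}), we
have
\begin{equation}
S_L\equiv\sum_{E_X>E_{\min}}\frac{\Gamma(\bar B\to XL^-)}{N_LE_X^3}
=|a_1|^2\,(1-P),\qquad P=\int_{-\infty}^{E_{\min}}dE\,\rho_0 ,
\label{S}
\end{equation}
with the same corrections as in Eq.~(\ref{main}).\footnote{Sum rules
at $q^2=0$ were applied to nonleptonic widths in two-dimensional QCD
in Ref.~\cite{BSUV}. Transverse gluon fields, and with them $J_\pm$,
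do not exist in that model.} Quark masses enter only through the tail
$P$, which we now compute at order $\alpha_s$.

Let a gluon carry the fraction $u=1-\bar u$ of the momentum
$n\cdot p$ of a quark of mass $m_Q$, with transverse momentum $k$,
and put $D_Q=k^2+u^2m_Q^2$. The light-cone wave
functions~\cite{LB} of the quark--gluon state have the squares
$(1+\bar u^2)k^2/(uD_Q^2)$ without helicity flip and
$u^3m_Q^2/D_Q^2$ with helicity flip, in the measure
$(\alpha_sC_F/2\pi)\,du\,dk^2$. The charge ${\cal Q}^\dagger$ turns a
bare left-handed $b$ into a bare left-handed $c$ and annihilates a
right-handed $b$. The amplitude to reach a physical $cg$ state is the
wave function of the $b$, converted in this way, minus that of the
$c$. The non-flip amplitudes differ only in their denominators and
interfere. The two flip amplitudes start from opposite $b$
helicities and do not. Therefore
\begin{align}
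P=\frac{\alpha_sC_F}{2\pi}\int du\,dk^2\,\theta(D_c-u\bar u\,t)
\biggl[&\frac{1+\bar u^2}{u}\,k^2\Bigl(\frac1{D_b}-\frac1{D_c}\Bigr)^2
\nonumber\\
&+u^3\Bigl(\frac{m_b^2}{D_b^2}+\frac{m_c^2}{D_c^2}\Bigr)\biggr],
\end{align}
where $t=2m_b\Delta$ and we have used $M_{cg}^2-m_c^2=D_c/(u\bar u)$.
Carrying out the $k^2$ integration gives
\begin{equation}
P=\frac{\alpha_sC_F}{2\pi}\int_0^1du\left\{\frac{1+\bar u^2}{u}
\left[\frac{1+z^2}{1-z^2}\ln\frac{d_b}{d_c}-r\right]+u\,r\right\},
\label{P}
\end{equation}
with $d_c=\max(m_c^2,\,t\bar u/u)$, $d_b=d_c+m_b^2-m_c^2$ and
$r=m_b^2/d_b+m_c^2/d_c$. As a check, for $m_c=m_b$ and $t\to0$ this
gives $1-P=1-\alpha_sC_F/2\pi$. It agrees with the elastic
contribution $(\eta_V^2+\eta_A^2)/2$, where $\eta_V=1$ and
$\eta_A=1-\alpha_sC_F/2\pi$ are the known zero-recoil
coefficients~\cite{SV}.

Sums of this kind are measurable. BaBar has recorded the recoil mass
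spectrum in $\bar B^0\to X\pi^-$ up to $M_X=2.8$~GeV~\cite{BaBar},
which corresponds to $E_{\min}=1.90$~GeV. Table~\ref{tab:pi} converts
these data into $S_\pi=0.56\pm0.10$. With $m_b=4.8$~GeV and
$m_c=1.4$~GeV the integral in Eq.~(\ref{P}) is $2.8$, so that
$P=0.18\pm0.06$ for $\alpha_s=0.3\pm0.1$. Equation~(\ref{S}) then
gives
\begin{equation}
|a_1|=0.83\pm0.07_{\rm exp}\pm0.03_{P}.
\end{equation}
The excited states show no sign of making up for the deficit in the
ground states.

This number is only an illustration, and its errors are incomplete.
The window, $\Delta\simeq0.3$~GeV, is too narrow for duality to be
reliable. Furthermore, the spectator in this channel can take part in
the quark exchange~(iii). Although formally of order
$\alpha_s\epsilon$, such valence effects can be large, as the much
higher $B^-$ rates of Ref.~\cite{BaBar} show. The test should be made
with $\bar B_s\to X_c\pi^-$, $\bar B_s\to X_c\rho^-$ or
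$\bar B^0\to X_cK^-$, where the spectator differs in flavor from both
constituents of $L$, and with as wide a window as backgrounds allow.

In these channels the two explanations of the deficit lead to clearly
different results. The $D$ and $D^*$ contribute
$(F_0^2+A_0^2)/2=0.48\pm0.03$ to Eq.~(\ref{adler}), where $F_0$ and
$A_0$ are the form factors quoted in Ref.~\cite{Bor}. With
$|a_1|=1.07$ they should supply $0.55$ to $S_K$, whereas the measured
rates supply $0.36$. If linear soft-gluon effects are responsible,
Eq.~(\ref{zero}) requires the missing strength to reappear in the
excited states, apart from the small $\kappa$ term. If instead the
short-distance amplitude is smaller by a common factor, the excited
states are depleted as well. As Table~\ref{tab:K} shows, their
branching ratio differs by more than a factor of two between the two
cases. A measurement of $R_L$ would remove the dependence on $P$. The
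ratio of two summed rates may also be used to extract a decay
constant, such as that of the $a_1(1260)$, with the accuracy of
Eq.~(\ref{main}).

We have not calculated the terms of order $\alpha_s\epsilon$ and
$\epsilon^2$, and the argument does not extend to heavy mesons like
the $D_s^*$. A deficit that persists in $R_L$ for a wide window would
therefore not by itself establish new physics. It would, however,
exclude as its cause the whole class of power corrections that is
leading in the exclusive decays.

\newpage

\begin{table}[h]
\caption{Contributions to the sum rule~(\ref{S}) for
$\bar B^0\to X\pi^-$, from the data of Ref.~\cite{BaBar} with all
errors added in quadrature. The excited states are assigned a mean
mass of $2.45$~GeV. The inputs $|V_{cb}|=0.0411$,
$|V_{ud}|f_\pi=127.13$~MeV and $\tau_B=1.519$~ps~\cite{Bor} give
$N_\pi\tau_B=1.364\times10^{-3}\,{\rm GeV}^{-3}$.}
\label{tab:pi}
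\begin{ruledtabular}
\begin{tabular}{c|ccc}
$X$ & BR $(10^{-3})$ & $E$ (GeV) & Contribution to $S_\pi$\\
\hline
$D^+$ & $3.03\pm0.33$ & 2.31 & $0.18\pm0.02$\\
$D^{*+}$ & $2.99\pm0.33$ & 2.26 & $0.19\pm0.02$\\
$2.2<M_X<2.8$~GeV & $2.34\pm1.09$ & 2.07 & $0.19\pm0.09$\\
\hline
Sum & & & $0.56\pm0.10$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[h]
\caption{Branching ratio (in $10^{-4}$) for $\bar B^0\to XK^-$ into
excited states below $2.8$~GeV that follows from Eq.~(\ref{S}), if
this window is wide enough for the cancellation~(\ref{zero}). We use
a mean mass of $2.45$~GeV, $|V_{us}|f_K=35.09$~MeV, and the branching
ratios $2.24\times10^{-4}$ for $D^+K^-$ and $2.16\times10^{-4}$ for
$D^{*+}K^-$~\cite{Bor}. The value $P=0.30$ is chosen by hand to show
the effect of an additional nonperturbative tail.}
\label{tab:K}
\begin{ruledtabular}
\begin{tabular}{c|ccc}
Origin of the deficit & $|a_1|$ & $P=0.18$ & $P=0.30$\\
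\hline
Linear soft-gluon terms & 1.07 & 5.4 & 4.1\\
Smaller short-distance amplitude & 0.86 & 2.4 & 1.5\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
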